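\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Stability of spinor sheaves by counting zeros on a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\CC{\mathbb C}
\newcommand\GG{\mathcal G}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathbb P}
\renewcommand\phi\varphi
\newcommand\ev{\text{even}}
\newcommand\odd{\text{odd}}
\newcommand\Cl{{C\ell}}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\rank{rank}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Addington's theorem that on a quadric of rank at least 3, the spinor sheaves of a maximal linear space are slope stable. For a quotient of rank $r$ we produce $r$ sections whose determinant has at least $r+1$ zeros on a conic.
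\end{abstract}

\section{Introduction}

A linear space $\Lambda$ on a complex quadric $Q$ determines two \emph{spinor sheaves} $S$ and $T$. If $Q$ is smooth and $\Lambda$ is maximal, these are the usual spinor bundles, such as $\OO(1,0)$ and $\OO(0,1)$ on $\PP^1 \times \PP^1$. On any quadric of rank at least 3 they have slope 1, and they are stable if $\Lambda$ is maximal and properly semi-stable if it is not.

Ottaviani \cite{ottaviani} proved stability on smooth quadrics, where the spinor bundles are irreducible homogeneous bundles. Addington \cite{addington} defined the sheaves in general and proved the result just stated. He combines Ottaviani's irreducibility with the invariance of the Harder--Narasimhan filtration and the socle under a group action to show that $S$ is polystable. He then shows that $S$ is simple, because it comes from an irreducible Clifford module by a fully faithful functor.

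Another proof can be assembled from the theory of Ulrich sheaves, of which $S$ and $T$ are examples. Casanellas and Hartshorne \cite[Thm.~2.9]{ch} showed that an Ulrich bundle on a smooth variety is semi-stable, and that its saturated subsheaves of the same slope are again Ulrich. Faenzi and Pons-Llopis \cite{fp} and Vacca \cite[\S1.4.2]{vacca} gave versions that allow singularities. Buchweitz, Eisenbud, and Herzog \cite{beh} showed that Ulrich sheaves on a quadric come from Clifford modules. Thus one can push $S$ forward to a trivial bundle on projective space, deduce semi-stability, determine the subsheaves for which equality holds, convert them into Clifford modules, and exclude these by their dimension. The closest work to ours along these lines is that of Coskun, Kulkarni, and Mustopa \cite{ckm}, who showed that on smooth hypersurfaces $w^d = f$, stable Ulrich bundles correspond to irreducible representations of a generalized Clifford algebra.

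From these arguments we keep the idea that a failure of stability should produce a Clifford module that is too small. The rest is replaced by a count of zeros, which gives the strict inequality directly. Given a torsion-free quotient $\GG$ of $S$ of smaller rank $r$, we find $r$ sections and three points $x,y,z$ such that all the sections vanish at $x$, one of them vanishes at $y$, and they are independent at $z$. Their determinant has at least $r+1$ zeros on the conic through $x,y,z$, so $\deg \GG > r$. Bounding a degree by wedging sections is an old device; the point here is that the Clifford relation supplies the sections. We need no group action, no filtration, no passage from sheaves back to modules, and no semi-stability or splitting theorem, even on $\PP^1$.

In \S\ref{construction} we recall the sheaves and compute their slope. In \S\ref{zeros} we find the sections. In \S\ref{stable} we count the zeros.

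\section{The Sheaves and Their Slope}\label{construction}

The definitions in this section are those of \cite{addington}. Fix a quadratic form $q$ of rank $\rho \ge 3$ on a complex vector space $V$, with bilinear form $b$. The quadric $Q \subset \PP V$ is integral and spans $\PP V$; call its dimension $n$. The Clifford algebra $\Cl = \Cl_\ev \oplus \Cl_\odd$ is generated by $V$ subject to
\[ vv' + v'v = 2b(v,v'), \]
and the ordered square-free monomials in any basis of $V$ form a basis of $\Cl$.

For an isotropic subspace $W \subset V$ with basis $w_1, \dotsc, w_m$, put $I = \Cl \cdot w_1 \dotsm w_m$. If $v_1, \dotsc, v_c$ is a basis of a complement to $W$, then $I$ has basis $v_{i_1} \dotsm v_{i_k} w_1 \dotsm w_m$, where $i_1 < \dotsb < i_k$. Hence $I_\ev$ and $I_\odd$ both have dimension
\[ N = 2^{\codim W - 1}. \]
We have $\codim W \ge \lceil \rho/2 \rceil$, with equality exactly when $W$ is maximal.

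Left multiplication by vectors gives two maps on $\PP V$,
\[ \phi: \OO(-1) \otimes I_\ev \to \OO \otimes I_\odd, \qquad
\psi: \OO(-1) \otimes I_\odd \to \OO \otimes I_\ev. \]
Suppressing twists, we have $\phi\psi = q$ and $\psi\phi = q$. So both maps are injective, and the \emph{spinor sheaves} $S = \coker\phi$ and $T = \coker\psi$ are $\OO_Q$-modules. We discuss only $S$; for $T$, exchange $I_\ev$ and $I_\odd$ throughout.

The map $\psi$ induces an embedding
\begin{equation}\label{embedding}
S \hookrightarrow \OO_Q(1) \otimes I_\ev,
\end{equation}
since for local sections, $\psi\xi = q\eta = \psi\phi\eta$ implies $\xi = \phi\eta$. In particular $S$ is torsion-free.
\vspace\baselineskip

The degree of a torsion-free sheaf $\GG$ of rank $r$ on $Q$ is defined by
\begin{equation}\label{hilbert}
\chi(\GG(t)) - r\,\chi(\OO_Q(t)) = \deg \GG \cdot \frac{t^{n-1}}{(n-1)!} + \text{lower terms},
\end{equation}
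and its slope is $\deg\GG/r$. As usual, the degree can be computed on a curve section. If a plane meets $Q$ in a smooth conic $C$, then $C$ lies in the smooth locus of $Q$, where $\det\GG = (\bigwedge^r \GG)^{**}$ is a line bundle, and
\begin{equation}\label{degree}
\deg\GG = \deg\bigl((\det\GG)|_C\bigr).
\end{equation}
(Take the $(n-1)$-st difference of \eqref{hilbert}. The Koszul resolution of $\OO_C$ turns the left side into $\chi(\GG \otimes^L \OO_C(t)) - r\,\chi(\OO_C(t))$, and Riemann--Roch on $C$ gives \eqref{degree}.)

Since $\phi$ is injective,
\[ \chi(S(t)) = N\binom{t+n}{n} = \frac N2\,\chi(\OO_Q(t)) + \frac N2 \binom{t+n-1}{n-1}, \]
so $\rank S = \deg S = N/2$. Rank and degree are additive in exact sequences, so to say that $S$ is \emph{stable} is to say that
\[ \deg\GG > r \quad \text{for every torsion-free quotient $\GG$ of rank $r$, $0 < r < N/2$,} \]
and to say that it is \emph{semi-stable} is to say the same with $\ge$.

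\section{Sections with Prescribed Zeros}\label{zeros}

Let $\GG$ be such a quotient, and let $U$ be a dense open set of smooth points of $Q$ over which $\GG$ is a vector bundle. Each $\xi \in I_\odd$ gives a section of $\GG$, and these sections generate $\GG$. We write $\xi(x)$ for the value in the fiber $\GG|_x$ at $x \in U$.

We use the same letter for a point of $Q$ and a vector representing it. For points $x$ and $y$ that are not orthogonal, put
\[ e_{xy} = \frac{xy}{2b(x,y)} \in \Cl_\ev, \qquad \text{so that} \qquad e_{xy} + e_{yx} = 1. \]
Multiplication by $e_{xy}$ erases the value of a section at $x$ and keeps its value at $y$:

\begin{lemma}\label{interpolation}
If $x,y \in U$ are not orthogonal and $\xi \in I_\odd$, then
\[ (e_{xy}\xi)(x) = 0 \qquad \text{and} \qquad (e_{xy}\xi)(y) = \xi(y). \]
\end{lemma}
\begin{proof}
The fiber $\GG|_x$ is a quotient of $S|_x = I_\odd/xI_\ev$, and likewise for $y$. Now $e_{xy}\xi \in xI_\ev$, while $\xi - e_{xy}\xi = e_{yx}\xi \in yI_\ev$.
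\end{proof}

We also want a section with two zeros. For this we need a classical bound (see for instance \cite{abs}), whose proof we include.

\begin{lemma}\label{bound}
For a quadratic form of any rank $\rho \ge 1$, a non-zero $\Cl_\ev$-module $M$ has dimension at least $2^{\lceil \rho/2 \rceil - 1}$.
\end{lemma}
\begin{proof}
If $\rho \le 2$ there is nothing to prove. Otherwise choose isotropic vectors $x,y$ with $xy + yx = 1$. On their orthogonal complement $V'$ the form has rank $\rho - 2 \ge 1$, so there is a $u \in V'$ with $u^2 = 1$. The idempotents $xy$ and $yx$ commute with $V'$, so
\[ M = xyM \oplus yxM \]
as $\Cl_\ev(V')$-modules. The even element $g = u(x+y)$ is invertible and satisfies $g \cdot xy = uy = yx \cdot g$, so the two summands have the same dimension. By induction this dimension is at least $2^{\lceil \rho/2 \rceil - 2}$.
\end{proof}

\begin{proposition}\label{two_zeros}
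If $W$ is maximal, then some $\xi \in I_\odd$ vanishes at two non-orthogonal points of $U$ without vanishing on all of $U$.
\end{proposition}
\begin{proof}
Suppose not, and let $A \subset I_\odd$ be the subspace of elements that vanish on all of $U$. Then for every non-orthogonal pair $x,y \in U$ we have
\[ A = \ker\bigl(I_\odd \to \GG|_x \oplus \GG|_y\bigr). \]
Hence $0 < \dim(I_\odd/A) \le 2r < N$, and by Lemma \ref{interpolation}, $xyA \subset A$. Any dense open subset of $Q$ spans $\PP V$, so by varying first $y$ and then $x$ we get $vv'A \subset A$ for all $v,v' \in V$. Thus $I_\odd/A$ is a $\Cl_\ev$-module. Since $W$ is maximal we have $N = 2^{\lceil \rho/2 \rceil - 1}$, and this contradicts Lemma \ref{bound}.
\end{proof}

\section{Stability}\label{stable}

Three pairwise non-orthogonal points $x,y,z \in Q$ have Gram determinant $2\,b(x,y)\,b(y,z)\,b(z,x) \ne 0$. They therefore span a plane that meets $Q$ in a smooth conic, on which we may compute degrees by \eqref{degree}.

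\begin{theorem*}[Addington]
Let $Q$ have rank at least $3$. The sheaves $S$ and $T$ are stable if $W$ is maximal, and are semi-stable but not stable if it is not.
\end{theorem*}
\begin{proof}
Let $\GG$, $r$, and $U$ be as in \S\ref{zeros}, and suppose first that $W$ is maximal. By Proposition \ref{two_zeros} there is a $\xi_1 \in I_\odd$ that vanishes at non-orthogonal points $x,y \in U$, but not on all of $U$. Since $Q$ is irreducible, a general $z \in U$ is orthogonal to neither $x$ nor $y$ and has $\xi_1(z) \ne 0$. Let $C$ be the conic through $x,y,z$.

Choose $\xi_2, \dotsc, \xi_r \in I_\odd$ so that $\xi_1(z), \dotsc, \xi_r(z)$ is a basis of $\GG|_z$, and consider the section
\[ \sigma = \xi_1 \wedge e_{xz}\xi_2 \wedge \dotsb \wedge e_{xz}\xi_r \]
of the line bundle $(\det\GG)|_C$. By Lemma \ref{interpolation} the factors form a basis at $z$, so $\sigma \ne 0$. All $r$ factors vanish at $x$, so $\sigma$ vanishes there to order at least $r$. The first factor vanishes at $y$, so $\sigma$ does too. Hence
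\[ \deg\GG \ge r+1, \]
and $S$ is stable.

For arbitrary $W$, take any pairwise non-orthogonal $x,y,z \in U$ and any $\xi_1, \dotsc, \xi_r$ that give a basis at $z$. Then $e_{xz}\xi_1 \wedge \dotsb \wedge e_{xz}\xi_r$ is non-zero at $z$ and vanishes to order at least $r$ at $x$, so $\deg\GG \ge r$, and $S$ is semi-stable. If $W$ lies in a larger isotropic subspace $W'$, then the corresponding ideal $I'$ lies in $I$, so by \eqref{embedding} the corresponding sheaf $S'$ lies in $S$. It has slope 1 and smaller positive rank, so $S$ is not stable.
\end{proof}

The ground field has played little part: the same proof works over any algebraically closed field of characteristic different from 2.

\end{document}
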